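\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\br}{br}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}

\title{Constant-Factor Efficiency and Stability\\ in Euclidean and General Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Generalized Network Creation Game, $n$ selfish agents buy incident edges at $\alpha$ times their length in order to be close to all other agents. A $(\beta,\gamma)$-network is a $\beta$-approximate Nash equilibrium whose total cost is within a factor $\gamma$ of the optimum. Friedemann et al.\ (SPAA 2021) computed $(\beta,\beta)$-networks with $\beta\in\bigO(\alpha^{2/3})$ for Euclidean instances of fixed dimension and asked for an extension to non-metric edge lengths.

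We remove the dependence on $\alpha$, on the dimension and on the triangle inequality. Every metric instance has a $(4.65,4.65)$-network that can be computed in $\bigO(n^2)$ time, and every instance with arbitrary edge lengths has a $(4.83,4.83)$-network that can be computed in $\bigO(n^3)$ time. In both cases one tree works for all $\alpha$ at once. Neither factor can be brought close to $1$, even in the plane and even if the other factor may be any constant. In particular, we give planar point sets that have no $1.0001$-approximate Nash equilibrium, which answers the open question whether pure Nash equilibria always exist. Finally, in fixed dimension both factors are $1+o(1)$ on every point set if $\alpha\in o(n)$ or $\alpha\in\omega(n^2)$, and these two ranges are best possible.
\end{abstract}

\section{Introduction}
A planner who proposes a network to selfish participants has two goals. The network should be cheap for the group as a whole, and no participant should gain much by rebuilding the part that she owns. Friedemann et al.~\cite{FFG21} combined these goals in the notion of a $(\beta,\gamma)$-network, where $\beta$ bounds the factor by which a single agent can reduce her cost and $\gamma$ bounds the ratio of the total cost to the optimum.

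Their guarantees deteriorate polynomially as edges become more expensive, and their main construction needs sparse geometric spanners. This leaves open whether efficiency and stability are in serious conflict. We show that the conflict never costs more than a small constant factor, and that a constant factor cannot be avoided.

\subsection{Related Work}
The Network Creation Game is due to Fabrikant et al.~\cite{Fab03}. Bil\`o et al.~\cite{BFLM19} introduced its weighted version, the \emph{Generalized Network Creation Game (GNCG)}. They showed that equilibria exist for tree metrics and that $3(\alpha+1)$-approximate equilibria exist for all metrics, and they asked whether every metric instance has an exact equilibrium. Existence is also listed as open in~\cite{FFG21} for Euclidean instances, and in the recent work of Gawendowicz, Lenzner and Weyand~\cite{GLW25} for the GNCG.

Closest to this paper are the results of Friedemann et al.~\cite{FFG21}, which to our knowledge have not been improved. For points in $\R^d$ with fixed $d$, they compute in $\bigO(n^2)$ time a $(\beta,\beta)$-network with $\beta\in\bigO(\alpha^{2/3}+1)$, and with constant $\beta$ if $\alpha\le n^{1/3}$. They obtain $\beta=1+\varepsilon$ for random points in the unit square if $\alpha\in o(n)$. For arbitrary edge lengths they give $(\alpha+1,\frac\alpha2+1)$-networks and $(n-1,n-1)$-networks. They also show that the exact social optimum can be unstable by a factor of $\sqrt\alpha/3$. Bicriteria guarantees of this kind were studied earlier for cost-sharing games by Anshelevich et al.~\cite{ADTW08}.

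Our upper bounds build on classical tools. Shallow-light trees, which have small weight and nearly preserve the distances from a root, go back to Awerbuch, Baratz and Peleg~\cite{ABP90}. Khuller, Raghavachari and Young~\cite{KRY95} found the optimal trade-off, and our Lemma~\ref{lem:walk} is their charging argument in a slightly more general form. Rooting a tree at a median to bound the sum of all distances is due to Wong~\cite{Won80}. Wu, Chao and Tang~\cite{WCT99} constructed trees with both small weight and small sum of distances, so a constant $\gamma$ alone is not new. For cheap edges we use a variant of the ordered $\theta$-graphs of Bose, Gudmundsson and Morin~\cite{BGM04}. None of these works considers selfish agents.

\subsection{Model and Notation}
An instance consists of a price $\alpha>0$ and a complete \emph{host network} $H$ on a set $V$ of $n$ agents with symmetric edge lengths $w(u,v)\ge0$, where $w(v,v)=0$. It is \emph{metric} if $w$ satisfies the triangle inequality, and \emph{Euclidean} if the agents are points in $\R^d$ and $w(u,v)=\|u-v\|_2$.

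Agent $u$ chooses a strategy $S_u\subseteq V\setminus\{u\}$ and thereby buys, or \emph{owns}, the undirected edges $uv$ with $v\in S_u$. All bought edges together form a network $G$. We identify a strategy profile with its network, including the ownership. Let $d_G$ be the shortest-path distance in $G$. For $U\subseteq V$ we write $d_G(u,U)=\sum_{v\in U}d_G(u,v)$ and $w(u,U)=\sum_{v\in U}w(u,v)$, and $w(G)$ is the total edge length of $G$. The cost of agent $u$ and the social cost are
\[
\cost(u,G)=\alpha\, w(u,S_u)+d_G(u,V),\qquad \SC(G)=\sum_{u\in V}\cost(u,G).
\]
Let $\OPT$ be the minimum social cost, and let $\br(u)$ be the lowest cost that $u$ can reach in $G$ by changing only her own strategy. The network $G$ is a \emph{$\beta$-approximate Nash equilibrium ($\beta$-NE)} if $\cost(u,G)\le\beta\br(u)$ for all $u$, and a $1$-NE is a pure Nash equilibrium. A \emph{$(\beta,\gamma)$-network} is a $\beta$-NE with $\SC(G)\le\gamma\,\OPT$. Every $\beta$-NE is connected, since $\br(u)$ is always finite.

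Throughout, $M$ is a minimum spanning tree (MST) of $H$ and $D(u)=d_H(u,V)$. Agent $u$ has cost at least $D(u)$ in every network, and
\begin{equation}\label{eq:opt}
\OPT\ge\alpha\, w(M)+\sum_{u\in V}D(u).
\end{equation}
We fix a \emph{median} $m$, that is, an agent minimizing $D$, and write $h(v)=d_H(m,v)$. Summing $h(u)\le d_H(u,v)+h(v)$ over all $v$ gives
\begin{equation}\label{eq:median}
n\,h(u)\le D(u)+D(m)\le 2D(u).
\end{equation}

Our planar lower bounds place many agents on the same point, which we call a \emph{site}. A \emph{group} of $G$ is a connected component of the subgraph of edges of length $0$. Co-location is only a convenience. Fix $\beta$ and $\gamma$. If there is no $(\beta,\gamma)$-network, then each of the finitely many connected profiles satisfies a strict inequality between quantities that are continuous in the coordinates. Hence there is still no such network after a small enough perturbation that makes all points distinct. The same holds for the non-existence of a $\beta$-NE.

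\subsection{Our Contribution}
Our main result is that $(\bigO(1),\bigO(1))$-networks always exist and can be computed efficiently. Table~\ref{tab:results} compares our bounds with the previous ones.

\begin{table}[ht]
\centering\small
\caption{Results on $(\beta,\gamma)$-networks. Upper bounds are on $\max\{\beta,\gamma\}$.}\label{tab:results}
\medskip
\begin{tabular}{@{}llll@{}}\toprule
Setting & Friedemann et al.~\cite{FFG21} & This paper & \\\midrule
$\R^d$, all $\alpha$ & $\bigO(\alpha^{2/3}+1)$, $d$ fixed & $2+\sqrt7<4.65$, any $d$ & Thm.~\ref{thm:metric}\\
metric, all $\alpha$ & $\min\{\alpha+1,n-1\}$ & $2+\sqrt7$ & Thm.~\ref{thm:metric}\\
arbitrary host, all $\alpha$ & $\min\{\alpha+1,n-1\}$ & $4.83$ & Thm.~\ref{thm:host}\\
$\R^d$, $d$ fixed, $\alpha\in o(n)$ & $1+\varepsilon$, random points in $[0,1]^2$ & $1+o(1)$, all point sets & Thm.~\ref{thm:cheap}\\\midrule
$\beta\ge\sqrt\alpha/3$ can be forced & if $\gamma=1$ & if $\gamma<10/9$ & Thm.~\ref{thm:triangle}\\
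existence of equilibria & open & no $1.0001$-NE in $\R^2$ & Thm.~\ref{thm:none}\\\bottomrule
\end{tabular}
\end{table}

The key to the upper bounds is the ownership. We root a shallow-light tree at a median and let every agent own the edges to her \emph{children}. Whatever she does, she must then pay for one edge into the subtree of each child. So it suffices that she already uses nearly the cheapest such edges. In metric instances, the construction of~\cite{KRY95} turns out to have this property. For arbitrary hosts we enforce it by a second round of shortcuts.

It is natural to hope for more, namely for $(1+\varepsilon,\bigO_\varepsilon(1))$-networks or for $(\bigO_\varepsilon(1),1+\varepsilon)$-networks. Theorems~\ref{thm:none} and~\ref{thm:triangle} refute both hopes in the plane. Moreover, Corollary~\ref{cor:phases} shows that in fixed dimension a constant loss is confined to prices between order $n$ and order $n^2$, where it does occur. We do not determine the optimal constants.

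\section{Social Optimum}
We first show that even networks that are only close to the optimum can be very unstable. The instance is the triangle from~\cite{FFG21}, where the exact optimum was analyzed.

\begin{theorem}\label{thm:triangle}
Place $N$ agents on each corner of an equilateral triangle with side length $1$, so that $n=3N$.
\begin{enumerate}
\item[(a)] If $\alpha=n^2/9$, then every $(\beta,\gamma)$-network with $\gamma<10/9$ has $\beta>\sqrt\alpha/3$.
\item[(b)] If $n\le\alpha\le n^2/9$, then every $(\beta,\gamma)$-network with $\gamma\le1.05$ has $\beta\ge4/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Connecting each site internally and buying the three sides shows that $\OPT\le U:=3\alpha+6N^2\le9N^2$. Let $G$ be a $(\beta,\gamma)$-network with $\gamma<10/9$ in which $q$ unit edges are paid for. Then $\SC(G)=q\alpha+6N^2+\Delta$, where $\Delta=\sum_{u,v}(d_G(u,v)-w(u,v))$ is a sum of non-negative terms over ordered pairs.

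Contract all groups, and suppose that the result is a tree, ignoring parallel edges. For any three agents from three different sites, the three pairwise distances then have an even sum, which is thus at least $4$. Averaging over these triples gives a total distance cost of at least $8N^2$. So $\SC(G)\ge2\alpha+8N^2\ge\frac{10}9U$, a contradiction. Hence the contracted network contains a cycle of length at least $3$, and $q\ge3$.

(a) Here $\alpha=N^2$, so $q\ge4$ would give $\SC(G)\ge10N^2$. Thus $q=3$ and the contracted network is a triangle. No agent owns all three sides, so some agent owns exactly one. By deleting it she lowers her cost from $N^2+2N$ to $3N$, which is a factor of more than $N/3$.

(b) From $q\ge3$ we get $\Delta\le U/20\le0.45N^2$. Call a largest group of each site its \emph{core}. Agents of one site in different groups have distance at least $2$. So a core of size $gN$ implies $\Delta\ge2(1-g)N^2$, and hence $g\ge3/4$. Any two cores are joined by an edge, as otherwise $\Delta\ge2(3N/4)^2$. Let $f(v)$ be the distance from $v$ to the nearest core. Counting the pairs formed by $v$ and the core of her site gives $\Delta\ge2\cdot\frac34N\sum_vf(v)$, so $\sum_vf(v)\le0.3N$.

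Suppose that $f$ is not identically zero. Then a shortest-path forest rooted at the core agents has a leaf $u$ with $f(u)>0$. Her cost is at least $2N+2\cdot\frac34N=3.5N$. If she replaces her strategy by the free edges to her own site, she reaches every agent $v$ of another site within distance $1+f(v)$. Her cost is then at most $2.3N$, so $\beta>4/3$.

Otherwise every site is a single group. Consider an agent who owns $j\ge1$ unit edges, and recall that $\alpha\ge3N$. If $j=1$, deleting this edge lowers her cost from $\alpha+2N$ to at most $3N$. If $j\ge2$, keeping only one of them lowers her cost from at least $2\alpha+2N$ to at most $\alpha+3N$. Both ratios are at least $4/3$.
\end{proof}

\section{Nash Equilibrium}
We show that equilibria need not exist, and then construct approximate equilibria of low social cost.

\subsection{Existence}
Let $k\ge1$ be an integer, $5.1k\le\alpha\le5.2k$ and $\delta=10^{-4}$. We place $n=52k$ agents on the corners of a parallelogram:
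\[
\begin{array}{l|cccc}
\text{site} & A=(-5,0) & B=(0,0) & C=(0,12) & Z=(5,12)\\\hline
\text{agents} & k & k & 10k & 40k
\end{array}
\]
The distances are $|AB|=|CZ|=5$, $|BC|=12$, $|AC|=|BZ|=13$ and $|AZ|=r:=\sqrt{244}$, where $15.62<r<15.63$. The \emph{gain} of a strategy change is the amount by which it lowers the agent's cost. In a $(1+\delta)$-NE, no change of agent $u$ gains more than $\delta\br(u)$. We start with a lemma that lets us treat each site as a single node.

\begin{lemma}\label{lem:sites}
In every $(1+\delta)$-NE $G$ of this instance, each site is a single group, and no strategy change gains more than $0.11k$.
\end{lemma}
\begin{proof}
In each site $Q$ choose an \emph{anchor} $o_Q\in Q$ that minimizes $d_G(o_Q,Q)$, and let $F=\sum_Qd_G(o_Q,Q)$. Let $f(v)$ be the distance from $v$ to the nearest anchor, so that $\sum_vf(v)\le F$. Fix a shortest-path forest rooted at the four anchors, and let $c(u)$ be the number of children of $u$ in it.

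Agent $u$ can replace her strategy by edges to her children and to the anchors. At most $c(u)+3$ of these have positive length, each shorter than $16$, and afterwards she reaches every $v$ within distance $16+f(v)$. Hence
\begin{equation}\label{eq:br}
\br(u)\le16\alpha\,(c(u)+3)+16n+F\le(84c(u)+1082)k+F.
\end{equation}
There are fewer than $52k$ children in total, so each site $Q$ contains an agent $u$ with $c(u)\le52$. By adding the free edges to all of $Q$ she gains at least $d_G(u,Q)\ge d_G(o_Q,Q)$. Summing over the sites, \eqref{eq:br} yields $F\le4\delta(5450k+F)$, and thus $F<3k$.

Suppose that $f$ is not identically zero. Then the forest has a leaf $u$ with $f(u)>0$, say in site $Q$. A positive distance between two agents of one site is at least $10$. So fewer than $0.3k$ agents of $Q$ lie outside the group of $o_Q$, and $u$ gains at least $10\cdot0.7k=7k$ by adding the free edges to $Q$. But \eqref{eq:br} gives $\delta\br(u)\le0.11k$, a contradiction.

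Hence each site is a single group. Now any agent $u$ can switch to the free edges to her own site plus one edge to each other site. So $\br(u)\le48\alpha+16n\le1082k$, which bounds every gain by $0.11k$.
\end{proof}

\begin{theorem}\label{thm:none}
For every integer $k\ge1$ and every $\alpha\in[5.1k,5.2k]$, and hence for every $\alpha\ge261$, there is a set of points in the plane that has no $1.0001$-NE. In particular, it has no pure Nash equilibrium.
\end{theorem}
\begin{proof}
Suppose that $G$ is a $(1+\delta)$-NE of the above instance. By Lemma~\ref{lem:sites} we can view $G$ as a network on the four sites, and it suffices to find a strategy change that gains more than $k$. No pair of sites is linked twice, since otherwise an owner gains at least $5\alpha$ by a deletion.

For each of $A$, $B$ and $C$, every route to $Z$ via another site exceeds the direct distance by at least $18-r>2.37$. If the direct edge were missing, an agent of that site would gain at least $2.37\cdot40k-15.63\alpha>13k$ by buying it. So $AZ$, $BZ$ and $CZ$ are present, and the remaining edges do not affect the distances to $Z$. Let $L\subseteq\{AB,AC,BC\}$ be the set of these remaining edges. The distances are as follows.
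\[
\begin{array}{c|cccccccc}
L & \emptyset & AB & AC & BC & AB,AC & AB,BC & AC,BC & \text{all}\\\hline
d_G(A,B) & r+13 & 5 & r+13 & r+13 & 5 & 5 & 25 & 5\\
d_G(A,C) & r+5 & r+5 & 13 & r+5 & 13 & 17 & 13 & 13\\
d_G(B,C) & 18 & 18 & 18 & 12 & 18 & 12 & 12 & 12
\end{array}
\]
(In this table, $d_G$ denotes the distance between single agents of the two sites.) The price of $AB$ is at least $25.5k$, the price of $BC$ lies in $[61.2k,62.4k]$, and the price of $AC$ lies in $[66.3k,67.6k]$. The following five cases cover all eight sets $L$.

\begin{enumerate}
\item $L=\emptyset$. An agent at $A$ buys $AC$. Her distance cost drops by $10k(r-8)>76k$, so she gains more than $8k$.
\item $L=\{AC\}$. An agent at $B$ buys $BC$. Her distance cost drops by $6\cdot10k+(r-12)k>63.62k$, so she gains more than $1.2k$.
\item $L=\{AC,BC\}$. If the owner of $AC$ is at $C$, she deletes it, and her distance cost grows by only $(r-8)k<8k$. If the owner is at $A$, she swaps $AC$ for $AB$. This saves $8\alpha\ge40.8k$, while her distance cost changes by $4\cdot10k-20k=20k$. In both cases she gains more than $20k$.
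\item $BC\in L$ and $L\ne\{AC,BC\}$. The owner of $BC$ deletes it. The distance between $B$ and $C$ grows by $6$, that between $A$ and $C$ grows by less than $4$, and that between $A$ and $B$ is unchanged. An owner at $B$ loses $60k$ in distance cost, and an owner at $C$ loses less than $10k$. So she gains at least $1.2k$.
\item $AB\in L$ and $BC\notin L$. The owner of $AB$ deletes it. Only the distance between $A$ and $B$ changes, and it grows by $r+8<23.63$. Both sites have $k$ agents, so she gains more than $1.8k$.
\end{enumerate}
Each case contradicts Lemma~\ref{lem:sites}. Finally, the intervals $[5.1k,5.2k]$ with $k\ge51$ cover all $\alpha\ge261$.
\end{proof}

\subsection{Approximation}
The three lemmas of this section hold for arbitrary host networks. Let $T$ be a spanning tree rooted at the median $m$, and let $T_u$ be the subtree of $u$. We call $T$ \emph{$s$-tight} if
\[
w(p,u)\le s\cdot w(p,v)\qquad\text{for every node $p$, every child $u$ of $p$ and every $v\in T_u$.}
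\]
The first lemma reduces our task to a graph problem in which $\alpha$ does not appear.

\begin{lemma}\label{lem:tree}
Let $T$ be $s$-tight with $w(T)\le\lambda\,w(M)$ and $d_T(m,v)\le t\,h(v)$ for all $v$. If every agent owns exactly the edges to her children, then $T$ is a $(\max\{s,3t\},\max\{\lambda,2t\})$-network for every $\alpha>0$.
\end{lemma}
\begin{proof}
Routing via the root and applying \eqref{eq:median}, we get for every agent $p$ that
\begin{equation}\label{eq:dist}
d_T(p,V)\le t\,\big(n\,h(p)+D(m)\big)\le3t\,D(p).
\end{equation}
Let $u$ be a child of $p$. No agent other than $p$ owns an edge that leaves $T_u$. So every strategy of $p$ with finite cost contains a node of $T_u$, and the edge to this node has length at least $w(p,u)/s$. The subtrees of different children are disjoint. Therefore
\[
\br(p)\ge\frac\alpha s\,w(p,S_p)+D(p),\qquad\text{whereas}\qquad\cost(p,T)\le\alpha\,w(p,S_p)+3t\,D(p).
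\]
Thus $T$ is a $\max\{s,3t\}$-NE. Summing the first inequality of \eqref{eq:dist} over all $p$ bounds the total distance cost by $2tnD(m)\le2t\sum_pD(p)$. The total edge cost is at most $\lambda\alpha\,w(M)$, and the claim follows from \eqref{eq:opt}.
\end{proof}

We obtain such trees by adding shortcuts to $M$. In the next lemma, which follows~\cite{KRY95}, a shortcut to $v$ has length $c(v)$ and starts at distance $a(v)$ from the root.

\begin{lemma}\label{lem:walk}
Let $s>1$ and $a,c\colon V\to\R_{\ge0}$. Given $M$, one can find in $\bigO(n)$ time a set $X\subseteq V$ with $\sum_{x\in X}c(x)\le\frac2{s-1}w(M)$ such that every $v\in V$ satisfies
\[
\min\Big\{d_M(m,v),\ \min_{x\in X}\big(a(x)+c(x)+d_M(x,v)\big)\Big\}\le a(v)+s\,c(v).
\]
\end{lemma}
\begin{proof}
Follow a depth-first tour of $M$ from $m$, and keep a counter $z$ that starts at $0$. Whenever the tour traverses an edge and arrives at a node $v$, add the length of this edge to $z$. If now $z>a(v)+s\,c(v)$, put $v$ into $X$ and reset $z$ to $a(v)+c(v)$.

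After each visit to $v$ we have $z\le a(v)+s\,c(v)$. Moreover, $z$ equals the value of the last reset, or $0$ if there was none, plus the length walked since then. This proves the displayed inequality. A reset at $v$ lowers $z$ by more than $(s-1)c(v)$. Since $z$ stays non-negative and its increments sum to $2w(M)$, the bound on $\sum_{x\in X}c(x)$ follows.
\end{proof}

A \emph{backbone} is a subtree $K$ of $H$ that contains $m$ and satisfies $d_K(m,b)=h(b)$ for all its nodes $b$. Algorithm~1 lets all shortcuts start on a given backbone. For metric instances, the single node $m$ will do. Larger backbones are needed in Section~\ref{sec:host}.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1.} Input: $H$, $M$, $m$, a backbone $K$ and a parameter $s>1$.
\begin{enumerate}
\item For every $v\in V$, choose a node $b_v$ of $K$ that minimizes $h(b_v)+s\,w(b_v,v)$.
\item Apply Lemma~\ref{lem:walk} with $a(v)=h(b_v)$ and $c(v)=w(b_v,v)$ to obtain a set $X$.
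\item Let $G_0$ consist of $M$, $K$ and the edges $b_xx$ for all $x\in X$ with $x\ne b_x$.
\item Compute a shortest-path tree $T$ of $G_0$ from $m$ that contains $K$.
\item Return $T$, where every agent owns the edges to her children.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent For step~4, take any shortest-path tree of $G_0$ and let every node of $K$ other than $m$ switch to its parent in $K$. This changes no distance from $m$, because $d_{G_0}(m,b)=d_K(m,b)$ for all $b$ in $K$. The algorithm runs in $\bigO(n^2)$ time.

\begin{lemma}\label{lem:alg}
The tree $T$ returned by Algorithm~1 is $s$-tight, and for all $v\in V$,
\[
d_T(m,v)\le\min\{d_{M\cup K}(m,v),\ s\,w(m,v)\}\qquad\text{and}\qquad w(T)\le w(K)+\Big(1+\frac2{s-1}\Big)w(M).
\]
\end{lemma}
\begin{proof}
We have $w(T)\le w(G_0)$, so the weight bound follows from Lemma~\ref{lem:walk}. Every $x\in X$ satisfies $d_{G_0}(m,x)\le a(x)+c(x)$. Hence Lemma~\ref{lem:walk} and the choice of $b_v$ give
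\begin{equation}\label{eq:key}
d_T(m,v)=d_{G_0}(m,v)\le h(b)+s\,w(b,v)\qquad\text{for all $v\in V$ and all nodes $b$ of $K$.}
\end{equation}
The distance bound follows from \eqref{eq:key} with $b=m$ and from $M\cup K\subseteq G_0$.

For tightness, let $u$ be a child of $p$ and let $v\in T_u$. If $p$ is in $K$, then the tree path to $v$ passes through $p$ and $u$, so \eqref{eq:key} yields
\[
h(p)+w(p,u)\le d_T(m,v)\le h(p)+s\,w(p,v).
\]
If $p$ is not in $K$, then no descendant of $p$ is in $K$, since $K$ is a subtree of $T$ that contains the root. Every edge of $G_0$ outside $M$ has an endpoint in $K$. So $pu$ and all edges of $T_u$ belong to $M$, and $v$ lies in the component of $u$ in $M-pu$. Exchanging $pu$ for $pv$ in $M$ thus gives a spanning tree, and the minimality of $M$ implies $w(p,u)\le w(p,v)$.
\end{proof}

Our main result for Euclidean and metric instances is now immediate.

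\begin{theorem}\label{thm:metric}
For every metric host network and every $t>1$, one can compute in $\bigO(n^2)$ time a tree with an edge ownership that is a
\[
\Big(3t,\ \max\Big\{2t,\ 1+\frac2{t-1}\Big\}\Big)\text{-network}
\]
for all $\alpha>0$ simultaneously. In particular, this yields a $(2+\sqrt7,2+\sqrt7)$-network and, for every $\varepsilon\in(0,1]$, a $(3+\varepsilon,1+6/\varepsilon)$-network.
\end{theorem}
\begin{proof}
Since $d_H=w$, both $m$ and $M$ can be found in $\bigO(n^2)$ time. Run Algorithm~1 with $K=\{m\}$ and $s=t$. By Lemma~\ref{lem:alg}, the tree is $t$-tight, has weight at most $(1+\frac2{t-1})w(M)$, and satisfies $d_T(m,v)\le t\,w(m,v)=t\,h(v)$. Now apply Lemma~\ref{lem:tree}. The two special cases are $t=(2+\sqrt7)/3$, which solves $3t=1+\frac2{t-1}$, and $t=1+\varepsilon/3$.
\end{proof}

For points in $\R^d$, the dimension only enters through the $\bigO(dn^2)$ time needed to compute the distances. Next, we show that no construction that always outputs a tree can beat the factor $3$.

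\begin{proposition}\label{prop:three}
For every $\beta<3$ there is a metric instance in which no spanning tree is a $\beta$-NE.
\end{proposition}
\begin{proof}
Let $k$ be large, $\alpha=1/k$ and $V=\{1,\dots,k^2\}^{k+1}$. Two distinct agents have distance $2$ if they agree in some coordinate, and distance $1$ otherwise. This is a metric with $D(u)\le(1+\frac{k+1}{k^2})n$ for all $u$.

Root a given spanning tree $T$ arbitrarily, and repeatedly cut off the subtree of a deepest node that has more than $n/k$ remaining nodes in its subtree. The set $Y$ of these nodes has size less than $k$, and every component of $T-Y$ has at most $n/k$ nodes. Choose an agent $u$ who agrees with the $i$-th node of $Y$ in coordinate $i$, for every $i$, and who differs from all of $Y$ in the last coordinate. Then $u$ has distance $2$ from every node of $Y$. So $d_T(u,v)\ge3$ for all $v$ outside $Y$ and outside the component of $u$, and $\cost(u,T)\ge3(n-n/k-k)$. By buying all edges, $u$ reaches cost $(1+\alpha)D(u)$. The ratio of these bounds tends to $3$ as $k\to\infty$.
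\end{proof}

If edges are cheap and the dimension is fixed, then denser networks do much better. The point is to let the endpoint that is farther from the median pay for each edge.

\begin{theorem}\label{thm:cheap}
Let $d$ be fixed and $\alpha\le n$. Every set of $n$ points in $\R^d$ has a $(\beta,\beta)$-network with $\beta=1+\bigO\big((\alpha/n)^{1/d}\big)$.
\end{theorem}
\begin{proof}
Let $\theta=\frac12(\alpha/n)^{1/d}\le\frac12$. Using the Voronoi cells of a $\frac\theta2$-net of the unit sphere, partition $\R^d$ into $\kappa\in\bigO(\theta^{1-d})$ cones with apex $0$ such that any two vectors of one cone form an angle of at most $\theta$. The apex counts as a cone of its own. Order the agents by non-decreasing $h$. In each cone, translated to her own position, agent $u$ buys an edge to a nearest agent among those who precede her, if there is one. Call this network $G$.

We first recall the standard argument, cf.~\cite{BGM04}, that $d_G(u,v)\le w(u,v)/(1-\theta)$. We use induction on the position of the later agent, say $u$. Let $uz$ be the edge that $u$ buys in the cone containing $v$. Let $v'$ be the point of the segment $uv$ at distance $w(u,z)$ from $u$. Then
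\[
w(z,v)\le\|z-v'\|+\|v'-v\|\le\theta\,w(u,z)+w(u,v)-w(u,z).
\]
Both $z$ and $v$ precede $u$, so $d_G(u,v)\le w(u,z)+w(z,v)/(1-\theta)\le w(u,v)/(1-\theta)$.

Every edge $uz$ owned by $u$ has length at most $h(u)+h(z)\le2h(u)\le4D(u)/n$, by \eqref{eq:median}. Therefore
\[
\cost(u,G)\le\Big(\frac{4\kappa\alpha}n+\frac1{1-\theta}\Big)D(u)=(1+\bigO(\theta))\,D(u).
\]
As $u$ has cost at least $D(u)$ in every network, this bounds both factors.
\end{proof}

For expensive edges we refine the analysis of the MST in~\cite{FFG21}.

\begin{theorem}\label{thm:expensive}
On every host network, $M$ with any assignment of one owner per edge is a $(1+n^2/\alpha,\,1+n^2/\alpha)$-network.
\end{theorem}
\begin{proof}
Let agent $u$ switch to a strategy $S'$ that results in a connected network $G'$. The minimality of $M$ gives $w(u,S_u)\le w(u,S')$. On a shortest path from $u$ to $v$ in $G'$, only the first edge $uz$ can lie outside $M$. In that case $z\in S'$, and no edge on the path from $u$ to $z$ in $M$ is longer than $uz$. Hence $d_M(u,v)\le d_{G'}(u,v)+n\,w(u,S')$ for all $v$, and
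\[
\cost(u,M)\le(\alpha+n^2)\,w(u,S')+d_{G'}(u,V)\le(1+n^2/\alpha)\cost(u,G').
\]
Moreover, $\SC(M)\le(\alpha+n^2)\,w(M)\le(1+n^2/\alpha)\,\OPT$ by \eqref{eq:opt}.
\end{proof}

Combining Theorems~\ref{thm:metric}, \ref{thm:cheap}, \ref{thm:expensive} and~\ref{thm:triangle}(b) gives the following picture.

\begin{corollary}\label{cor:phases}
Fix $d\ge2$, and let $\beta^*(n,\alpha)$ be the least $\beta$ such that every set of $n$ points in $\R^d$ has a $(\beta,\beta)$-network. Then $\beta^*\le2+\sqrt7$ for all $n$ and $\alpha$. If $\alpha\in o(n)$ or $\alpha\in\omega(n^2)$, then $\beta^*=1+o(1)$. If $n\le\alpha\le n^2/9$ and $3$ divides $n$, then $\beta^*\ge1.05$.
\end{corollary}

\section{Efficiency and Stability on a Host Network}\label{sec:host}
Without the triangle inequality, the direct edge from $m$ to a node can be far too long, so shortcuts have to be paths. The interior nodes of these paths then own edges, and these edges must be tight as well. We therefore use Lemma~\ref{lem:walk} twice. The first application selects a backbone that makes the tree shallow. The second one, inside Algorithm~1, makes it tight. This settles the non-metric case, which was left open in~\cite{FFG21}, and needs no spanner.

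\begin{theorem}\label{thm:host}
For every host network with arbitrary non-negative edge lengths and every $t>1$, one can compute in $\bigO(n^3)$ time a tree with an edge ownership that is a
\[
\Big(3t,\ \max\Big\{2t,\ 1+\frac2{t-1}+\frac2{3t-1}\Big\}\Big)\text{-network}
\]
for all $\alpha>0$ simultaneously. In particular, this yields a $(4.83,4.83)$-network.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:walk} with parameter $t$, with $a\equiv0$ and with $c=h$, and let $X'$ be the resulting set. Fix a shortest-path tree of $H$ from $m$, and let $K$ consist of $m$ and the paths from $m$ to the nodes of $X'$ in this tree. Then $K$ is a backbone, and the lemma gives
\[
w(K)\le\sum_{x\in X'}h(x)\le\frac2{t-1}\,w(M)\qquad\text{and}\qquad d_{M\cup K}(m,v)\le t\,h(v)\quad\text{for all $v$.}
\]
Run Algorithm~1 with this backbone and $s=3t$. By Lemma~\ref{lem:alg}, the resulting tree $T$ is $3t$-tight, satisfies $d_T(m,v)\le t\,h(v)$ for all $v$, and has weight at most $(1+\frac2{t-1}+\frac2{3t-1})w(M)$. The guarantee follows from Lemma~\ref{lem:tree}. For $t=1.61$ the two factors are $4.83$ and less than $4.81$.

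Finding the median takes $\bigO(n^3)$ time via all-pairs shortest paths, and all other steps take $\bigO(n^2)$ time.
\end{proof}

\section{Conclusion}
On every weighted host network, a planner can propose a tree that is within a factor of less than $5$ of both optimality and stability, without knowing the edge price. Already in the plane, neither factor can be made arbitrarily close to $1$ while the other stays bounded, and exact equilibria may fail to exist.

The exact constants remain open. The least $\beta$ for which all metric instances have a $(\beta,\beta)$-network lies between $10/9$ and $2+\sqrt7$. If only a bounded $\gamma$ is required, then the threshold for $\beta$ lies between $1.0001$ and $3$, and by Proposition~\ref{prop:three} going below $3$ requires networks with cycles. It would also be interesting to know whether equilibria can fail to exist for small $\alpha$, and how hard it is to decide whether a given instance has one.

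\end{document}
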